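\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{result}{Result}

\begin{document}

\title[Near Horizon Extreme Magnetized Geometries in Supergravity]{Near Horizon Extreme Magnetized Geometries and Their Central Charges in Symmetric Supergravities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{indented}
\item[]
\end{indented}

\begin{abstract}
A Harrison transformation changes the Kerr/CFT central charge of the extreme Kerr black hole from $12M^2$ to $12M^2(1-B^4M^4)$. We find the general law behind this formula. It holds for every axisymmetric extreme horizon and every hidden symmetry transformation, in every four-dimensional theory whose Ernst potentials form a symmetric space, including STU and $N=8$ supergravity. We first classify the near horizon geometries of these theories. A smooth one with charges $q$ and angular momentum $J$ exists if and only if $\Delta=4J^2+I(q)\neq0$, where $I$ is the quartic invariant. There is then exactly one for each value of the scalars at the north pole. Each has area $4\pi\sqrt{|\Delta|}$ and central charge $12J\,\mathrm{sgn}\,\Delta$, and each is a transform of the near horizon extreme Kerr geometry. The central charge after magnetization is an explicit quartic polynomial in the external fields, independent of the scalars. Finally, we prove the sharp bound $A\geq4\pi\sqrt{|\Delta|}$ for all stable axisymmetric marginally trapped spheres in these theories.
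\end{abstract}

\section{Introduction}

An electrovacuum spacetime with a Killing vector can be encoded in two complex Ernst potentials \cite{ernst}, on which the group $SU(2,1)$ acts. This group contains the Harrison transformation \cite{harrison}, which places a black hole in an external magnetic field \cite{wild}. Breitenlohner, Maison and Gibbons \cite{bmg} found the same structure in a large class of theories with more vectors and with scalars. Their potentials take values in a symmetric space $G/K$, and we call them \emph{symmetric theories}. Kaluza-Klein theory, Einstein-Maxwell-dilaton-axion theory, and the ungauged STU, $N=4$ and $N=8$ supergravities are examples.

The Kerr/CFT correspondence \cite{guica} assigns a central charge to an extreme horizon. In these theories it is \cite{hartman,cmn}
\begin{equation}
c=\frac{3kA}{2\pi}, \label{cdef}
\end{equation}
where $A$ is the area and $k$ is the twist of the axial circle over $\mathrm{AdS}_2$. We take (\ref{cdef}) as the definition of $c$ and assume nothing about the dual field theory. The Near Horizon Extreme Kerr (NHEK) geometry has $c=12M^2$, and its magnetized version has $c'=12M^2(1-B^4M^4)$ \cite{siahaan,astorino}. Sakti, Sagita, Suroso and Zen \cite{sakti} wrote this change as $c'=c\,d\omega'/d\omega$, where $\omega$ is the dragging potential. They proposed that the central charges of more general black holes might be obtained from those of simpler ones in a similar way.

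The Einstein-Maxwell case is well understood. The angular momentum and central charge of the magnetized Kerr-Newman solution are in \cite{gpp,astorino}, and its near horizon geometry is again of Kerr-Newman type \cite{booth,bicak}, as the uniqueness theorem of \cite{lp} requires. With scalars, the results known to us concern particular theories and seeds. Cveti\v{c} \etal \cite{cgps} magnetized the static four-charge STU black hole. Magnetized rotating Kaluza-Klein black holes were studied in \cite{yaz1}, and the central charge for a Kerr seed in \cite{siahaankk}. Simultaneous electric and magnetic external fields were recently treated in Kaluza-Klein and dilaton-axion theory \cite{mll,huang}. Without external fields, the entropy and central charge of the asymptotically flat extreme black holes of $N=8$ supergravity are known \cite{chow}.

A law for an arbitrary seed requires control of all near horizon geometries. Hollands and Ishibashi \cite{hi} classified the vacuum ones with $D-3$ rotational symmetries by integrating the sigma model, and five-dimensional minimal supergravity was treated in \cite{akk1}. The work closest to ours is by Kunduri and Lucietti \cite{kl}. They found the functional form of the solution in symmetric theories, under an assumption on the pole order of the coset matrix. They identified the many nonlinear constraints among its parameters as the main obstacle to a full classification.

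In this paper we remove that obstacle in four dimensions. We attach a nilpotent element of the Lie algebra of $G$ to each pole of the horizon. The inner product of the two elements gives the area, and their commutator gives the central charge. This leads to a classification by unconstrained physical parameters (Result \ref{r1}). Since the two elements transform linearly, it also leads to our main result, the transformation law of the central charge for any seed and any element of $G$ (Result \ref{r2}). The same elements give a sharp area bound (Result \ref{r3}). Area bounds of this type were known for vacuum \cite{jrd}, Einstein-Maxwell theory \cite{gjr}, some dilaton and dilaton-axion theories \cite{yaz2,fs,rogatko} and five-dimensional minimal supergravity \cite{akk2}. We know of none for general STU or $N=8$ charges.

Section 2 reviews the potentials and collects the algebra that we need. Section 3 classifies the near horizon geometries, and section 4 magnetizes them. Section 5 proves the area bound, and the last section is a summary.

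\section{Review on Ernst potentials and hidden symmetry}

We set Newton's constant to one. The fields are the metric, neutral scalars $z$ in a Riemannian manifold $(\cM,h)$, and abelian vectors. There is no scalar potential. The field strengths and their duals form a closed two-form $\cF$ with values in a symplectic vector space $(V,\Omega)$. The scalars determine a positive inner product $\mu$ on $V$, and the Hodge star acts on $\cF$ as a $\mu$-orthogonal complex structure of $V$. The Einstein equation is
\begin{equation}
R_{\alpha\beta}=h(\partial_\alpha z,\partial_\beta z)+\mu(\cF_{\alpha\gamma},\cF_\beta{}^{\gamma}). \label{einstein}
\end{equation}

Suppose that $m=\partial_\phi$ preserves all fields. We write
\begin{equation}
ds^2=X(d\phi+a)^2+X^{-1}g_3
\end{equation}
and define potentials $\zeta\in V$ and $\chi\in\mathbb{R}$ by
\begin{equation}
d\zeta=-i_m\cF,\qquad \tau\equiv d\chi-2\Omega(\zeta,d\zeta)=X^2\star_3da . \label{potentials}
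\end{equation}
The overall sign of $\Omega$ is a convention, which we fix by (\ref{potentials}). The field equations say that $p=(X,\zeta,\chi,z)$ is a harmonic map into the space with metric
\begin{equation}
|dp|^2=\frac{dX^2+\tau^2}{2X^2}+\frac{2}{X}\,\mu(d\zeta,d\zeta)+h(dz,dz), \label{target}
\end{equation}
and that the Ricci tensor of $g_3$ is the pullback of (\ref{target}) \cite{bmg,bm}. In Einstein-Maxwell theory $V=\mathbb{C}$, and up to signs the Ernst potentials are $\Phi=\zeta$ and $\varepsilon=-X-|\zeta|^2+i\chi$.

In a symmetric theory, (\ref{target}) has the following description \cite{bmg,bm}, which is all that we shall use. There is a real semisimple Lie algebra, graded by the eigenvalues of $\mathrm{ad}\,H$,
\begin{eqnarray}
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2, \nonumber\\
\g_{-2}=\mathbb{R}F,\quad \g_0=\mathbb{R}H\oplus\mathfrak{l},\quad \g_1=V,\quad \g_2=\mathbb{R}E, \\
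{}[E,F]=H,\qquad [\xi,\eta]=4\Omega(\xi,\eta)E\quad(\xi,\eta\in V), \nonumber
\end{eqnarray}
where $\mathfrak{l}$ commutes with $E$, $F$ and $H$. It has an invariant form with $\ip{E}{F}=1$, and hence $\ip{H}{H}=2$. It has a Cartan involution $\theta$ with $\theta E=-F$ and $\theta H=-H$, for which $|Y|^2=-\ip{Y}{\theta Y}$ is positive definite. Let $G$ be the connected adjoint group, and write $g\cdot Y$ for its action on $\g$. Let $K$ be the subgroup fixed by $\theta$, let $L$ be the connected group of $\mathfrak{l}$, and let $U_\pm=\exp(\g_{\pm1}\oplus\g_{\pm2})$. Then $\cM=L/(L\cap K)$, and the potentials are global analytic coordinates on $G/K$ through
\begin{equation}
p=\cV K,\qquad \cV=n\,X^{H/2}\,v,\qquad n=\exp(\zeta+\chi E),
\end{equation}
where $v\in L$ represents $z$. The metric (\ref{target}) is $|P|^2$, where $P$ is the $\theta$-odd part of $\cV^{-1}d\cV$:
\begin{equation}
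P=\frac{dX}{2X}H+\frac{\tau}{2X}(E+F)+\frac{(1-\theta)(v^{-1}\cdot d\zeta)}{2\sqrt X}+P_{\mathfrak l}. \label{P}
\end{equation}
Here $P_{\mathfrak l}$ is the $\theta$-odd part of $v^{-1}dv$. The group $U_+$ only changes the integration constants in (\ref{potentials}). The Harrison transformations are generated by $\g_{-1}$, and the Ehlers transformation by $F$. Each point $p$ defines a norm $|Y|_p=|\cV^{-1}\cdot Y|$ on $\g$, with
\begin{equation}
|Y|_{gp}=|g^{-1}\cdot Y|_p,\qquad |E|_p=X^{-1}. \label{norm}
\end{equation}

We now collect some algebra. It belongs to the quasiconformal realization of $G$ of G\"unaydin, Koepsell and Nicolai \cite{gkn}, and we derive it here to fix normalizations. For $\xi\in V$ put $\check\xi=[\xi,F]$. Then $[\check\xi,E]=\xi$ and $\ip{\eta}{\check\xi}=4\Omega(\eta,\xi)$, and $\xi\mapsto\check\xi$ is a bijection from $\g_1$ to $\g_{-1}$. For $\zeta\in V$ put $\zeta_j=(\mathrm{ad}\,\zeta)^jF/j!$, and define the quartic invariant by $\zeta_4=-I(\zeta)E$. Expanding the exponential gives
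\begin{equation}
\fl F(\zeta,\chi)\equiv\exp(\zeta+\chi E)\cdot F=F+\check\zeta+(\zeta_2+\chi H)+(\zeta_3-\chi\zeta)-\left(I(\zeta)+\chi^2\right)E. \label{Fz}
\end{equation}
We write $I(\cdot,\cdot,\cdot,\cdot)$ for the symmetric multilinear form with $I(\zeta,\zeta,\zeta,\zeta)=I(\zeta)$. Since $e^{-\xi}e^{\zeta}=\exp(\zeta-\xi-2\Omega(\xi,\zeta)E)$, we have
\[
\ip{F(\xi,0)}{F(\zeta,0)}=-I(\zeta-\xi)-4\Omega(\xi,\zeta)^2 .
\]
The terms of first and second order in $\xi$ give
\begin{equation}
\fl \Omega(\zeta_3,\xi)=I(\zeta,\zeta,\zeta,\xi),\qquad -\ip{\xi_2}{\zeta_2}=\Pi(\zeta,\xi)\equiv6I(\zeta,\zeta,\xi,\xi)+4\Omega(\zeta,\xi)^2. \label{pairings}
\end{equation}
Since $[F,\check\zeta]=0$, the element $F(y\zeta,0)=\sum_jy^j\zeta_j$ commutes with its $y$-derivative. The coefficients of $y$, $y^2$ and $y^4$ in this commutator give
\begin{equation}
[F,\zeta_2]=0,\qquad[\check\zeta,\zeta_2]=3\check\zeta_3,\qquad[\zeta_3,\zeta_2]=-3I(\zeta)\zeta , \label{brackets}
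\end{equation}
where $\check\zeta_3=[\zeta_3,F]$. In particular $\zeta_2\in\mathfrak l$.

By the grading, the identity
\begin{equation}
[Y,[Y,Z]]=-2\ip{Y}{Z}\,Y\qquad\mbox{for all }Z\in\g \label{minimal}
\end{equation}
holds for $Y=F$, and hence for all $Y\in G\cdot F$. Any $Y$ obeying (\ref{minimal}) has the normal forms
\begin{eqnarray}
Y=\ip{Y}{F}\;u\cdot E\quad\mbox{with }u\in U_-,\qquad&\mbox{if }\ip{Y}{F}\neq0, \label{nf1}\\
Y=\ip{Y}{E}\;n\cdot F\quad\mbox{with }n\in U_+,\qquad&\mbox{if }\ip{Y}{E}\neq0. \label{nf2}
\end{eqnarray}
To prove (\ref{nf1}), let $d=\ip{Y}{F}$. We remove the $\g_1$ component of $Y$ with an element of $\exp\g_{-1}$, and then the $H$ component with an element of $\exp\g_{-2}$. This leaves $dE+Y_0+Y_{-1}+Y_{-2}$ with $Y_0\in\mathfrak l$. For $Z=F$, equation (\ref{minimal}) now reads
\[
d\,(-2dE+Y_{-1}+2Y_{-2})=-2d\,(dE+Y_0+Y_{-1}+Y_{-2}),
\]
so $Y_0=Y_{-1}=Y_{-2}=0$. Applying $\theta$ gives (\ref{nf2}).

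\section{Near horizon extreme geometries and the corresponding Ernst potentials}

The near horizon limit of an axisymmetric extreme horizon with spherical sections has the form \cite{klr,kl}
\begin{eqnarray}
ds^2=\Gamma(x)\left(-r^2dt^2+\frac{dr^2}{r^2}\right)+\frac{\ell^2dx^2}{X(x)}+X(x)(d\phi+kr\,dt)^2, \nonumber\\
\cF=d\left[e\,r\,dt+\zeta(x)(d\phi+kr\,dt)\right],\qquad z=z(x). \label{nh}
\end{eqnarray}
Here $\ell>0$, $k$ and $e\in V$ are constants, $\phi$ has period $2\pi$, and $X$ is positive for $|x|<1$ and vanishes at the poles $x=\pm1$. Thus $A=4\pi\ell$ and $c=6k\ell$. We call a solution \emph{regular} if $\Gamma$, $\zeta$ and $z$ are smooth on $[-1,1]$ and $\Gamma>0$ there.

All potentials depend on $x$ only, so the Ricci tensor of $g_3$ vanishes along $\mathrm{AdS}_2$. This condition is $(X\Gamma)_{xx}=-2\ell^2$. Therefore
\begin{equation}
\fl X\Gamma=\ell^2(1-x^2),\qquad g_3=\ell^2\left[dx^2+(1-x^2)\left(-r^2dt^2+\frac{dr^2}{r^2}\right)\right]. \label{g3}
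\end{equation}
The cone angles at the poles are $2\pi\alpha_\pm$ with $\alpha_\pm=\ell/\Gamma(\pm1)$. A regular solution is \emph{smooth} if $\alpha_+=\alpha_-=1$. We allow other angles because magnetization produces them \cite{hiscock}.

Put $x=\tanh s$, and orient $g_3$ so that $\tau=kX^2ds/\ell$. As in \cite{hi,kl}, the harmonic map equation says that $p(s)$ is a geodesic. The remaining Einstein equation has $R_{xx}(g_3)=2/(1-x^2)^2$ and says that $|p_s|^2=2$. Hence
\begin{equation}
p(s)=e^{s\cQ}p(0),\qquad \cQ=\cV\cdot P_s=\mbox{constant}.
\end{equation}
From (\ref{P}) we have $\ip{E}{\cQ}=\tau_s/(2X^2)=k/(2\ell)$, so that
\begin{equation}
c=12\,\ell^2\ip{E}{\cQ}. \label{cQ}
\end{equation}
Conversely, any $\ell>0$ and any geodesic with $|p_s|^2=2$ give a solution (\ref{nh}) on $|x|<1$. Indeed, (\ref{potentials}) gives $a=kr\,dt$ with the constant $k=2\ell\ip{E}{\cQ}$. Self-duality gives $\cF=d\zeta\wedge(d\phi+a)+f(x)\,dr\wedge dt$, and $d\cF=0$ gives $f=e+k\zeta$. We must decide which geodesics give regular solutions.

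For a regular solution $\tau/dx$ is smooth, so $n$ has limits $n_\pm$ at the poles. We define the charges $q\in V$ and the angular momentum $J$ by
\begin{equation}
n_-^{-1}n_+=\exp(2q+8JE). \label{charges}
\end{equation}
Using $U_+$, we choose the \emph{symmetric gauge} $n_\pm=\exp[\pm(q+4JE)]$. Then $q=\frac{1}{4\pi}\int\cF$, and $J=\frac18\int[\tau+2\Omega(\zeta,d\zeta)]$ is the Komar integral with its duality invariant electromagnetic correction. We attach to the poles the elements $F_\pm=n_\pm\cdot F$. By (\ref{Fz}) their inner product is
\begin{equation}
D\equiv\ip{F_+}{F_-}=\ip{F(2q,8J)}{F}=-16\Delta,\qquad\Delta\equiv4J^2+I(q). \label{D}
\end{equation}
Up to normalization, this is the quartic distance of \cite{gkn} between the two poles.

We first show that the poles determine $\cQ$. By (\ref{P}),
\begin{equation}
n^{-1}\cdot\cQ=\frac{\tau_s}{2}E+\frac{\zeta_s}{2}+\frac{X_s}{2X}H+v\cdot P_{\mathfrak l,s}+(\mbox{terms in }\g_{-1}\oplus\g_{-2}). \label{nQ}
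\end{equation}
The left side converges at each pole. On the right we use $d/ds=(1-x^2)\,d/dx$. The ratio $X_s/(2X)$ tends to $\mp1$, and the other displayed terms tend to zero. So $n_\pm^{-1}\cdot\cQ$ lies in $\mp H+\g_{-1}+\g_{-2}$, and therefore
\begin{equation}
[\cQ,F_\pm]=\pm2F_\pm .
\end{equation}
Since $\exp(\eta+\sigma F)\cdot H=H+\eta+2\sigma F$ for $\eta\in\g_{-1}$, it also follows that $\cQ=g\cdot H$ for some $g\in G$. The eigenspaces of $\mathrm{ad}\,\cQ$ with eigenvalues $\pm2$ are thus lines, and $F_+$ and $F_-$ are nonzero multiples of $g\cdot E$ and $g\cdot F$. We conclude that
\begin{equation}
D\neq0,\qquad \cQ=\frac{[F_+,F_-]}{D}. \label{Q}
\end{equation}

To evaluate the commutator, write $F_\pm=F_{\rm e}\pm F_{\rm o}$, where, with $I=I(q)$,
\[
F_{\rm e}=F+q_2-4Jq-(I+16J^2)E,\qquad F_{\rm o}=\check q+4JH+q_3 .
\]
Using (\ref{brackets}), $[q,\check q]=2q_2$ and $[q,q_3]=-4IE$, we find
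\begin{eqnarray*}
{}[\check q,F_{\rm e}]=3\check q_3+8Jq_2-(I+16J^2)q,\\
{}[4JH,F_{\rm e}]=-8JF-16J^2q-8J(I+16J^2)E,\\
{}[q_3,F_{\rm e}]=\check q_3-3Iq-16JIE .
\end{eqnarray*}
Since $[F_+,F_-]=2[F_{\rm o},F_{\rm e}]$, we obtain
\begin{equation}
\fl \cQ=\frac{C}{\Delta},\qquad C=JF-\frac12\check q_3-Jq_2+\frac12(I+8J^2)\,q+J(3I+16J^2)E . \label{C}
\end{equation}
As a check, (\ref{pairings}) gives $\ip{C}{C}=2\Delta^2$, in agreement with $|p_s|^2=2$.

Next we compute the area. The Cartan involution at $p(0)$ reverses $\cQ$. Hence the eigenspaces of $\mathrm{ad}\,\cQ$ are orthogonal for $|\cdot|_{p(0)}$. The involution also exchanges the lines of $F_+$ and $F_-$, so
\begin{equation}
|F_+|_{p(0)}\,|F_-|_{p(0)}=|D| . \label{product}
\end{equation}
If $Y^{(j)}$ is the component of $Y\in\g$ with eigenvalue $j$, then
\begin{equation}
|Y|^2_{p(s)}=\sum_{j=-2}^2e^{-2js}\,|Y^{(j)}|^2_{p(0)},\qquad Y^{(\mp2)}=\frac{\ip{Y}{F_\pm}}{D}F_\mp . \label{growth}
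\end{equation}
With $1-x^2\sim4e^{-2|s|}$ and (\ref{product}), this gives
\begin{equation}
\lim_{x\to\pm1}(1-x^2)\,|Y|_p=\frac{4\,|\ip{Y}{F_\pm}|}{|F_\pm|_{p(0)}} . \label{limit}
\end{equation}
Now $\Gamma=\ell^2(1-x^2)|E|_p$ and $\ip{E}{F_\pm}=1$. So $\alpha_\pm=|F_\pm|_{p(0)}/(4\ell)$, and (\ref{product}) becomes
\begin{equation}
\ell^2\alpha_+\alpha_-=|\Delta| . \label{area}
\end{equation}

It remains to construct the solutions. Take any $(q,J)$ with $\Delta\neq0$, and define $n_\pm$, $F_\pm$ and $\cQ$ by the symmetric gauge and (\ref{Q}). By (\ref{nf1}), $n_+^{-1}\cdot F_-=D\,u\cdot E$ for some $u\in U_-$. Since $u\cdot F=F$, we have $\cQ=-n_+u\cdot H$.

The geodesics with charge $-H$ are easy to list. For them the left side of (\ref{nQ}) has no components of negative degree, so $\tau_s=\zeta_s=0$ by (\ref{P}). The other components of (\ref{nQ}) then give $n=1$, $X_s=-2X$ and constant $z$. Hence the geodesics with charge $\cQ$ are exactly
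\begin{equation}
p(s)=n_+\,u\,y^{H}v_0K,\qquad y=e^{s_0-s}, \label{solution}
\end{equation}
where $s_0\in\mathbb{R}$ and the point of $\cM$ represented by $v_0\in L$ are arbitrary.

We claim that all of them are regular. Write (\ref{solution}) as $n_+y^Hv_0u_yK$, where
\[
u_y=v_0^{-1}y^{-H}u\,y^Hv_0=\exp(y\eta+y^2\sigma F)
\]
for some fixed $\eta\in\g_{-1}$ and $\sigma\in\mathbb{R}$. The potentials $(\tilde X,\tilde\zeta,\tilde\chi,\tilde z)$ of $u_yK$ are analytic at $y=0$, where they are those of the base point $K$. The automorphism that acts on $\g_j$ as $(-1)^j$ commutes with $\theta$. It sends $u_y$ to $u_{-y}$, and on the potentials it only reverses $\zeta$. So $\tilde\zeta$ is odd in $y$, and the other potentials are even. The potentials of (\ref{solution}) are given by
\begin{equation}
X=y^2\tilde X,\qquad n=n_+\exp(y\,v_0\cdot\tilde\zeta+y^2\tilde\chi E),\qquad z=v_0\tilde z .
\end{equation}
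They are therefore analytic in $y^2=e^{2s_0}(1-x)/(1+x)$ at $x=1$. So is $\Gamma=\ell^2e^{-2s_0}(1+x)^2/\tilde X$, which is positive. At this pole $n=n_+$, the scalars are represented by $v_0$, and $\alpha_+=e^{2s_0}/(4\ell)$. The reversed geodesic has charge $[F_-,F_+]/D$, so the same argument applies at $x=-1$, where $n=n_-$. The solution is thus regular, with charges $(q,J)$.

Given $\alpha_+$ and $\alpha_-$, equation (\ref{area}) fixes $\ell$, and then $\alpha_+$ fixes $s_0$. The angle at $x=-1$ is the prescribed one, again by (\ref{area}). Only $z(1)$ remains free. With (\ref{cQ}) and (\ref{C}), we have proved the following.

\begin{result}\label{r1}
In a symmetric theory, fix $q\in V$, $J\in\mathbb{R}$ and $\alpha_\pm>0$. A regular solution (\ref{nh}) with these data exists if and only if $\Delta=4J^2+I(q)\neq0$. In that case there is exactly one for each value $z(1)\in\cM$, and its Ernst potentials are (\ref{solution}). Its area and central charge are
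\begin{equation}
A=4\pi\sqrt{\frac{|\Delta|}{\alpha_+\alpha_-}},\qquad c=\frac{12\,\epsilon J}{\alpha_+\alpha_-},\qquad\epsilon=\mathrm{sgn}\,\Delta . \label{Ac}
\end{equation}
\end{result}

In Einstein-Maxwell theory $\cM$ is a point, and we recover the uniqueness theorem of \cite{lp}. There $I$ is a multiple of $|q|^4$ by duality invariance, and the area of the extreme Kerr-Newman solution shows that $I(q)=|q|^4$.

When scalars are present, they are not attracted to fixed values. Flat directions of some rotating horizons were noticed in \cite{attractors}. Result \ref{r1} shows that the smooth solutions with given $(q,J)$ form a full copy of $\cM$, for either sign of $\Delta$ and even for $J=0$. In $N=8$ supergravity this is the 70-dimensional space $E_{7(7)}/SU(8)$. We do not claim that all these geometries are limits of asymptotically flat black holes.

\section{Magnetized near horizon geometries and the corresponding central charges}

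Take a smooth solution with data $(q,J)$ in the symmetric gauge, which is the gauge normally used for the Kerr-Newman potentials. For $g\in G$, the transformed solution has potentials $p'=gp$ and the same $g_3$. For the moment we keep the period of $\phi$, so that $\ell'=\ell$ and $\cQ'=g\cdot\cQ$. Define
\begin{equation}
\Lambda_\pm=\ip{g^{-1}\cdot E}{F_\pm}. \label{Lambda}
\end{equation}
These numbers generalize the factor $|\Lambda_0|^2$ of the magnetized Kerr metric. By (\ref{norm}), $\Gamma'=\ell^2(1-x^2)|g^{-1}\cdot E|_p$. So (\ref{limit}) gives $\Gamma'(\pm1)=|\Lambda_\pm|\,\Gamma(\pm1)$, and regularity requires $\Lambda_+\Lambda_-\neq0$.

This condition is also sufficient. By (\ref{nf2}), $g\cdot F_\pm=\Lambda_\pm F'_\pm$ with $F'_\pm=n'_\pm\cdot F$ and $n'_\pm\in U_+$. Then $\cQ'=[F'_+,F'_-]/\ip{F'_+}{F'_-}$. Up to a gauge transformation, $p'$ is therefore one of the regular solutions (\ref{solution}), with pole values $n'_\pm$ and
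\begin{equation}
\alpha'_\pm=\frac{1}{|\Lambda_\pm|},\qquad\Delta'=\frac{\Delta}{\Lambda_+\Lambda_-}. \label{newdata}
\end{equation}
From (\ref{cQ}), (\ref{C}) and $\ell^2=|\Delta|$, its central charge is
\begin{equation}
c'=12\,\epsilon\,\ip{g^{-1}\cdot E}{C}. \label{law}
\end{equation}

Now give $\phi$ the period $2\pi\lambda$ and rescale it to have period $2\pi$. This multiplies $\ell$, $q$ and $\alpha_\pm$ by $\lambda$, multiplies $J$ by $\lambda^2$, and divides $k$ by $\lambda$. The central charge $6k\ell$ does not change, so (\ref{law}) holds for any period. By (\ref{newdata}), both cones can be removed exactly when $|\Lambda_+|=|\Lambda_-|$, and then $\lambda=|\Lambda_+|$.

Before the rescaling, the dragging potentials are $\omega=-kr$ and $\omega'=-k'r$. Since $\ell'=\ell$, the relation $c'=c\,d\omega'/d\omega$ of \cite{sakti} holds in every symmetric theory whenever $k\neq0$. That relation needs the new metric as input. Equation (\ref{law}) needs only the charges of the seed, and it also covers $k=0$.

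To make it explicit, take $g=\exp(\check b+\kappa F)$. Here $b\in V$ collects all the external electric and magnetic fields, and $\kappa$ is the Ehlers parameter. The automorphism $W=e^{\mathrm{ad}E}e^{-\mathrm{ad}F}e^{\mathrm{ad}E}$ fixes $\mathfrak l$ and acts as
\[
WE=-F,\quad WF=-E,\quad WH=-H,\quad W\xi=\check\xi,\quad W\check\xi=-\xi .
\]
Hence $g^{-1}\cdot E=-W\left(F(-b,\kappa)\right)$, and (\ref{Fz}) gives
\begin{equation}
g^{-1}\cdot E=E-b-b_2+\kappa H+\check b_3-\kappa\check b-\left(I(b)+\kappa^2\right)F . \label{gE}
\end{equation}
By (\ref{nf1}), $g^{-1}\cdot E$ is a multiple of such an element for every $g\in G$ with $\ip{g^{-1}\cdot E}{F}\neq0$, so this is the generic case. We pair (\ref{gE}) with $C$ and with $F_\pm=F(\pm q,\pm4J)$ degree by degree, using (\ref{pairings}). This completes the proof of our main result.

\begin{result}\label{r2}
Let a smooth near horizon geometry of a symmetric theory have charges $(q,J)$, and let $g\in G$ act on it in the symmetric gauge. The image is regular if and only if $\Lambda_+\Lambda_-\neq0$. Its central charge is then (\ref{law}), whatever the scalars of the seed and the period of $\phi$. For external fields $b$ and Ehlers parameter $\kappa$,
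\begin{eqnarray}
\fl \frac{\epsilon\,c'}{12}=J-2I(q,q,q,b)-J\,\Pi(q,b)-2\left(I(q)+8J^2\right)\left[I(q,b,b,b)+\kappa\,\Omega(q,b)\right] \nonumber\\
-J\left(3I(q)+16J^2\right)\left(I(b)+\kappa^2\right), \label{main}\\
\fl \Lambda_\pm=1\pm4\Omega(q,b)+\Pi(q,b)\pm8\kappa J+4\Omega(\pm q_3-4Jq,\,b_3-\kappa b) \nonumber\\
+\left(I(q)+16J^2\right)\left(I(b)+\kappa^2\right), \label{mainL}
\end{eqnarray}
where $\Pi$, $q_3$ and $b_3$ are determined by $I$ and $\Omega$ through (\ref{pairings}). A regular image can be made smooth by a choice of period if and only if $|\Lambda_+|=|\Lambda_-|$. It then has $A'=|\Lambda_+|A$, $\epsilon'=\epsilon\,\mathrm{sgn}(\Lambda_+\Lambda_-)$ and $J'=\epsilon'c'/12$.
\end{result}

We compare this with the known cases, taking $\kappa=0$. In Einstein-Maxwell theory, an electric charge $Q$ in a magnetic field $B$ corresponds to $q=Q\hat e$ and $b=B\hat e/2$, where $\hat e$ is a unit vector. Then (\ref{main}) becomes
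\begin{equation}
\fl \frac{c'}{12}=J-Q^3B-\frac32JQ^2B^2-\frac14Q\left(Q^4+8J^2\right)B^3-\frac1{16}J\left(3Q^4+16J^2\right)B^4 ,
\end{equation}
which is the magnetized Kerr-Newman central charge of \cite{astorino}. For $Q=0$ and $J=M^2$ we recover $c'=12M^2(1-B^4M^4)$ and $A'=8\pi M^2(1+B^4M^4)$.

For a Kerr seed in any symmetric theory we find
\begin{equation}
c'=12J\left[1-16J^2I(b)\right],\qquad A'=8\pi|J|\,\left|1+16J^2I(b)\right| .
\end{equation}
The effect of the external fields is thus decided by the sign of $I(b)$. A purely magnetic Kaluza-Klein field has $I(b)=0$, which explains why the central charge in \cite{siahaankk} does not depend on it.

In the STU model, consider the four-charge subspace on which $\Omega$ vanishes and $I(q)=Q_1Q_2Q_3Q_4$. Let $b$ lie in this subspace too, with components $\beta_i=B_i/2$. The invariant has no terms linear in the four dual charges. So $q_3$ and $b_3$ both lie in the dual subspace, and $\Omega(q_3,b_3)=0$. Defining $I_j$ by $\prod_i(Q_i+y\beta_i)=\sum_jI_jy^j$, we obtain
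\begin{eqnarray}
\frac{\epsilon\,c'}{12}=J-\frac12I_1-JI_2-\frac12\left(I_0+8J^2\right)I_3-J\left(3I_0+16J^2\right)I_4, \\
\Lambda_+=\Lambda_-=1+I_2+4JI_3+\left(I_0+16J^2\right)I_4 .
\end{eqnarray}
At $J=0$ these reproduce the angular momentum (4.24) of \cite{cgps}, up to its orientation sign, and the period (4.8) of that paper. Equations (\ref{main}) and (\ref{mainL}) extend them to rotating seeds, and to all 56 charges and 56 external fields of $N=8$ supergravity.

Finally, the proposal of \cite{sakti} to obtain general horizons from a simple one can be carried out completely. By (\ref{solution}), every regular solution has $p(s)=g\,e^{-sH}K$ for some $g\in G$. By (\ref{g3}), $g_3$ depends only on the area. The NHEK geometry with constant scalars solves every symmetric theory. Hence \emph{every regular near horizon geometry is a $G$-transform of the NHEK geometry of the same area}. This includes the supersymmetric $\mathrm{AdS}_2\times\mathrm{S}^2$ solutions and the slowly rotating solutions with $\Delta<0$.

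\section{Stable horizons and the corresponding area bound}

We now drop extremality and stationarity. Let $\Sigma$ be a smooth invariant spacelike two-sphere in an axisymmetric solution of a symmetric theory. Let $\nu$ and $\bar\nu$ be invariant future null normals with $\nu\cdot\bar\nu=-1$. We assume that $\Sigma$ is \emph{marginally trapped}: the expansion of $\nu$ vanishes. We also assume that it is \emph{stable}: the variation of this expansion is nonnegative along some invariant field $\gamma\nu-\psi\bar\nu$ with $\gamma\geq0$ and $\psi>0$.

Equation (\ref{einstein}) implies the null energy condition. Lemma 1 of \cite{jrd} then gives, for every smooth axisymmetric function $f$,
\begin{equation}
\int_\Sigma\left(|\nabla f|^2+K_\Sigma f^2\right)\geq\int_\Sigma f^2\left(\frac{\varpi(m)^2}{X}+G_{\alpha\beta}\nu^\alpha\bar\nu^\beta\right). \label{stability}
\end{equation}
Here $K_\Sigma$ is the Gauss curvature, $\varpi$ is the connection form of the normal bundle, and $G_{\alpha\beta}$ is the Einstein tensor.

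The metric of $\Sigma$ can be written as $\ell^2dx^2/X+Xd\phi^2$ with $|x|\leq1$ and $A=4\pi\ell$. Put $w=1-x^2$. Smoothness means that $X/w$ is smooth and positive, and equal to $\ell$ at both poles. The potentials along $\Sigma$ form a curve $p(s)$ with $x=\tanh s$. We define $q$, $J$ and $F_\pm$ as in section 3, so that (\ref{D}) still holds. We have
\begin{equation}
\fl K_\Sigma=-\frac{X_{xx}}{2\ell^2},\qquad\varpi(m)^2=\frac{\tau_x^2}{4\ell^2},\qquad G_{\alpha\beta}\nu^\alpha\bar\nu^\beta=\frac{X\,h(z_x,z_x)+2\mu(\zeta_x,\zeta_x)}{2\ell^2}. \label{terms}
\end{equation}
The second formula holds because both $2\varpi(m)$ and $\tau_x/\ell$ equal $\pm dm(\nu,\bar\nu)$. In the third, the left side is half the trace of (\ref{einstein}) over $\Sigma$. The terms $\mu(\cF(e_i,\nu),\cF(e_i,\bar\nu))$, summed over an orthonormal frame of $\Sigma$, cancel by self-duality.

Following \cite{jrd}, we take $f^2=w/X$. With (\ref{target}) and (\ref{terms}), inequality (\ref{stability}) becomes
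\[
\int_{-1}^1\left[\frac2w-2-\left(\frac{wX_x}{X}\right)_x-w\,|p_x|^2\right]dx\geq0 .
\]
Since $wX_x/X\to\mp2$ at the poles, the two middle terms cancel after integration. Thus
\begin{equation}
\int_{-\infty}^\infty\left(|p_s|^2-2\right)ds\leq0 . \label{energy}
\end{equation}

As in \cite{gjr}, we bound this energy from below by a distance in the target space. The elements $F_\pm$ let us do so in all symmetric theories at once. Let $Y=\cV^{-1}\cdot F_+$ and $Z=[Y,\theta Y]$. Along any curve, $d|Y|^2=2\ip{P}{Z}$. By (\ref{minimal}), $|Z|^2=-\ip{\theta Y}{[Y,Z]}=2|Y|^4$. So $\log|F_+|_p$ is a Lipschitz function on $G/K$ with constant $\sqrt2$.

Near $x=1$, write $n^{-1}n_+=\exp(\xi+\sigma E)$. Then $\xi=O(w)$. Also $\tau_x=O(w)$, because the smooth function $\varpi(m)$ vanishes at the pole. Hence $\sigma_x=-\tau_x+2\Omega(\xi,\zeta_x)=O(w)$ and $\sigma=O(w^2)$. By (\ref{Fz}), the component of $n^{-1}\cdot F_+$ in $\g_j$ is $O(w^{j+2})$. The element $X^{-H/2}$ multiplies it by $X^{-j/2}$, so $\cV^{-1}\cdot F_+=XF+o(w)$. The same argument applies at $x=-1$. Therefore
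\[
|F_\pm|_{p(\pm S)}=4\ell\,e^{-2S}\,(1+o(1))\qquad(S\to\infty).
\]

Let $d_S$ be the distance from $p(-S)$ to $p(S)$, and let $L_S$ be the length of the curve between them. The Cauchy-Schwarz inequality and the Lipschitz bound give
\[
16|\Delta|\leq|F_+|_{p(-S)}|F_-|_{p(-S)}\leq e^{\sqrt2\,d_S}\,|F_+|_{p(S)}|F_-|_{p(-S)} .
\]
For $\Delta\neq0$ this means $\sqrt2\,d_S\geq4S+\log(|\Delta|/\ell^2)+o(1)$. Consequently
\begin{eqnarray}
\fl \int_{-S}^S\left(|p_s|^2-2\right)ds=\int_{-S}^S\left(|p_s|-\sqrt2\right)^2ds+2\sqrt2\,L_S-8S \nonumber\\
\geq\int_{-S}^S\left(|p_s|-\sqrt2\right)^2ds+2\sqrt2\,(L_S-d_S)+2\log\frac{|\Delta|}{\ell^2}+o(1).
\end{eqnarray}
Comparison with (\ref{energy}) gives $\ell^2\geq|\Delta|$, which is trivially true for $\Delta=0$. If equality holds, then $|p_s|=\sqrt2$ and $L_S-d_S\to0$. Since $L_S-d_S$ is nonnegative and nondecreasing, it vanishes identically. So $p$ is a geodesic, and it defines one of the smooth solutions of Result \ref{r1}.

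Conversely, the horizons of those solutions satisfy our hypotheses. In ingoing coordinates the $\mathrm{AdS}_2$ metric is $-r^2d\hat v^2+2\,d\hat v\,dr$, and $a=kr\,d\hat v$. The null normal $\partial_{\hat v}+\frac12r^2\partial_r-kr\,\partial_\phi$ preserves the area form $\ell\,dx\wedge d\phi$ of the spheres of constant $\hat v$ and $r$. All these spheres are therefore marginally trapped, and the variation of the expansion along $\partial_r=-\Gamma\bar\nu$ is zero. We have proved the following.

\begin{result}\label{r3}
In a symmetric theory, every stable axisymmetric marginally trapped sphere obeys
\begin{equation}
A\geq4\pi\sqrt{|4J^2+I(q)|}\, .
\end{equation}
The bound is attained for every $(q,J)$ with $\Delta\neq0$. Equality holds if and only if the induced metric and the potentials on the sphere are those of a smooth solution of Result \ref{r1}.
\end{result}

\section{Summary}

In a symmetric theory, the Ernst potentials of an extreme horizon trace a geodesic whose ends are described by two nilpotent elements $F_\pm$. Their inner product fixes the area, and their commutator fixes the central charge. This gives all regular axisymmetric near horizon geometries with spherical sections. They are labelled by the charges, the angular momentum, the two cone angles and the scalars at one pole, subject only to $4J^2+I(q)\neq0$. Each is a transform of the NHEK geometry. The smooth ones have the least area among stable axisymmetric marginally trapped spheres with the same charges and angular momentum.

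The central charge is one component of a vector in the adjoint representation of the hidden symmetry group. Its value after any transformation is therefore given by (\ref{law}), and in arbitrary Harrison and Ehlers backgrounds by the polynomial (\ref{main}). The magnetized Kerr, Kerr-Newman and Kaluza-Klein central charges are special cases.

Our proofs use axisymmetry and the symmetric space structure throughout. They do not cover gauged supergravities, generic dilaton couplings or horizons without an axial symmetry.

\end{document}
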